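\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\COMP}{COMP}

\title{Compression Gain on the Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theory that predicts a set of outcomes can be scored by how much it shortens the description of the data. Cueva (2026) shows that the resulting measure, \textit{compression gain}, satisfies four of Selten's six axioms for predictive success and violates the two that impose linearity. This paper gives a shorter proof, without derivatives or concavity. Both violations follow from the value of the measure at one point, where hit rate and area equal one half. The same idea yields a stronger conclusion: among outcome-by-outcome codes whose gain depends only on hit rate and area, either linearity axiom rules out every code but the uniform one.
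\end{abstract}

\section{Introduction}

In his study of how theories should be scored, \citet{Selten1991} requires that a theory allowing every outcome do no better than a theory allowing none. The first is always right and the second always wrong, but neither says anything about behavior. The measure of \citet{Selten1983} meets this requirement by subtracting the share of outcomes a theory allows, its area $a$, from the share of observations it gets right, its hit rate $r$. It has since been used in experimental work and in revealed preference analysis \citep{Beatty2011}.

\citet{Cueva2026} obtains a different tradeoff from the Minimum Description Length (MDL) principle \citep{Rissanen1978,Grunwald2007}. He turns each theory into a code and measures the proportional saving in code length. This compression gain satisfies Selten's axioms of monotonicity, continuity, and equal treatment of the two trivial theories. It violates the axiom that comparisons depend only on differences in hit rate and area (Axiom 4), and the axiom that scores average under pooling (Axiom 6). That paper labels no result as a theorem. The axiomatic result is the only one to which it devotes a separate section of proofs, and it is taken here as the main theorem.

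A small example shows why the result holds. Suppose there are eight outcomes and each is observed once, so that every theory has a hit rate equal to its area. Table~\ref{tab:example} scores three theories. Moving from the first row to the second adds one half to both hit rate and area, and compression gain falls. Moving from the second row to the third adds the same amounts, and compression gain rises. This contradicts Axiom 4. The middle score also differs from the average of the other two, which contradicts Axiom 6.

\begin{table}[t]
\centering
\caption{Three theories on a sample containing each of eight outcomes once}
\label{tab:example}
\begin{tabular}{lccccc}
\toprule
\textbf{Outcomes allowed} & $r$ & $a$ & $r-a$ & \textbf{Bits per observation} & \textbf{Gain} \\
\midrule
None  & $0$   & $0$   & $0$ & $3$     & $0$ \\
Four  & $1/2$ & $1/2$ & $0$ & $3.670$ & $-0.223$ \\
Eight & $1$   & $1$   & $0$ & $3$     & $0$ \\
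\bottomrule
\end{tabular}
\par\medskip
\parbox{0.9\textwidth}{\footnotesize \textit{Notes:} The first and last theories induce the uniform code. The middle theory induces probability $2/9$ for each allowed outcome and $1/36$ for each of the others.}
\end{table}

The first contribution of this paper is to show that this three-point comparison settles both axioms for every size of the outcome space. The closest earlier argument is in Section 3 of Cueva's Online Appendix. For Axiom 4, it computes a second derivative to establish strict concavity of the area penalty, chooses an auxiliary hit rate between two increments of that penalty, and compares four hit-rate--area pairs. For Axiom 6, it uses concavity again and offers the point $(1/2,1/2)$ as an example. The inequality at that point is therefore Cueva's. What is added here is that it also refutes Axiom 4, so the rest of the construction can be dropped. The underlying principle, that either linearity axiom carries indifference between the trivial theories along the diagonal $r=a$, is implicit in Selten's characterizations of $r-a$. Neither characterization is used below.

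The second contribution is to show that the two violations cannot be repaired by choosing another code for individual outcomes (Remark~\ref{rem:codes}). The argument uses only the sample in Table~\ref{tab:example} and the inequality between arithmetic and geometric means.

Cueva also proves three remarks on analogues of the completeness and restrictiveness measures of \citet{Fudenberg2022} and \citet{Fudenberg2026}. Their proofs are already one-line rearrangements. They are included so that his formal results are all covered, and no simplification of them is claimed. In related work, \citet{Ellis2026} connect restrictiveness to Rademacher complexity, and \citet{Einsiedler2026} extends both measures to theories equipped with a distribution over parameters.

Section~\ref{sec:codes} sets out the coding definitions, Section~\ref{sec:measures} contains the proofs, and Section~\ref{sec:application} gives a numerical illustration. Section~\ref{sec:discussion} discusses the scope of the results.

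\section{Codes and Description Length}
\label{sec:codes}

A distribution $Q$ defines an ideal code that gives the point $x$ length $-\log Q(x)$. A model $\mathcal M$ is a set of distributions, and its maximized likelihood at $x$ is $\widehat P_{\mathcal M}(x)=\sup_{P\in\mathcal M}P(x)$. The normalized maximum likelihood (NML) code of \citet{Shtarkov1987} on a sample space $\Omega$ uses the distribution proportional to $\widehat P_{\mathcal M}$. Its length is
\begin{equation}
L(x,\mathcal M)=-\log\widehat P_{\mathcal M}(x)+\COMP(\mathcal M,\Omega),
\qquad
\COMP(\mathcal M,\Omega)=\log\sum_{u\in\Omega}\widehat P_{\mathcal M}(u).
\label{eq:nml}
\end{equation}
The sum is assumed positive and finite, and is read as an integral when $\Omega$ is continuous. MDL selects the candidates for which $L$ is smallest.

Now let $\mathcal X$ be a finite outcome space with $I\geq2$ elements, and write $\log_I$ for the logarithm to base $I$. Suppose the observations in a sample $x^n=(x_1,\ldots,x_n)$, $n\geq1$, are encoded one at a time using a strictly positive distribution $Q$ on $\mathcal X$. The uniform distribution $U$ needs length $\log I$ per observation. The \textit{compression gain} of $Q$ is the fraction of this length that it saves:
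\begin{equation}
G(Q,x^n)=\frac{\log I+\frac1n\sum_{i=1}^n\log Q(x_i)}{\log I}
=\frac1n\sum_{i=1}^n\log_I\bigl(I\,Q(x_i)\bigr).
\label{eq:gain}
\end{equation}

\section{Compression Measures in Economics}
\label{sec:measures}

\subsection{Predictive Success}

\subsubsection*{Selten's Axioms}

An \textit{area theory} is a set $\mathcal A\subseteq\mathcal X$. Its area is $a=|\mathcal A|/I$, and its hit rate $r$ is the share of the sample lying in $\mathcal A$. The theories $\emptyset$ and $\mathcal X$ are called trivial. Predictive success is $m(r,a)=r-a$. For a measure $s:[0,1]^2\to\mathbb R$, the axioms of \citet{Selten1991} are the following, where $u,v,u',v'$ denote hit-rate--area pairs.

\begin{enumerate}
\item $s$ is strictly increasing in $r$.
\item $s$ is strictly decreasing in $a$.
\item $s$ is continuous.
\item If $u-v=u'-v'$, then $s(u)>s(v)$ if and only if $s(u')>s(v')$.
\item $s(0,0)=s(1,1)$.
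\item $s(\alpha u+(1-\alpha)v)=\alpha s(u)+(1-\alpha)s(v)$ for all $\alpha\in[0,1]$.
\end{enumerate}

\subsubsection*{The Main Theorem}

\citet{Cueva2026} associates with $\mathcal A$ the model consisting of $U$ and the point masses at the elements of $\mathcal A$.\footnote{His construction has a constant $C$, where $1/C$ is the likelihood of a miss. This is the case $C=I$, which he adopts and for which he states the result. Other values are covered after Remark~\ref{rem:codes}.} Its maximized likelihood is $1$ on $\mathcal A$ and $1/I$ elsewhere. Let $Q_{\mathcal A}$ be its NML distribution on $\mathcal X$.

\begin{theorem}[\citealp{Cueva2026}]
\label{thm:main}
For every $I\geq2$, every area theory, and every sample, $G(Q_{\mathcal A},x^n)$ equals
\begin{equation}
g(r,a)=r-\log_I\bigl(1+(I-1)a\bigr).
\label{eq:g}
\end{equation}
The function $g$ satisfies Axioms 1, 2, 3, and 5, and violates Axioms 4 and 6.
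\end{theorem}

\begin{proof}
The distribution $Q_{\mathcal A}$ is proportional to weights equal to $I$ on $\mathcal A$ and $1$ elsewhere. The mean weight is $1+(I-1)a$, so $I\,Q_{\mathcal A}(x)$ is the weight of $x$ divided by $1+(I-1)a$. Substituting in \eqref{eq:gain} gives \eqref{eq:g}.

\smallskip
\noindent\textit{Axioms 1--3 and 5.} The function $\log_I$ is continuous and strictly increasing, and $g(0,0)=g(1,1)=0$.

\smallskip
\noindent\textit{Axioms 4 and 6.} Since $1+I-2\sqrt I=(\sqrt I-1)^2>0$,
\[
g(\tfrac12,\tfrac12)=\log_I\frac{2\sqrt I}{1+I}<0=g(0,0)=g(1,1).
\]
Adding $(\tfrac12,\tfrac12)$ thus lowers $g$ when starting from $(0,0)$ and raises it when starting from $(\tfrac12,\tfrac12)$, contrary to Axiom 4. The value at the midpoint is not the average of the values at the endpoints, contrary to Axiom 6.
\end{proof}

This completes the proof of the main result. The next remark collects the further properties of $g$ that Cueva notes along the way. Here $D(P\,\|\,Q)=\sum_xP(x)\log(P(x)/Q(x))$ is the Kullback--Leibler divergence.

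\begin{remark}
\label{rem:further}
(i) If $u$ and $v$ have different areas and $0<\alpha<1$, then $g(\alpha u+(1-\alpha)v)<\alpha g(u)+(1-\alpha)g(v)$. (ii) If $0<a<1$, then $g(r,a)<m(r,a)$. (iii) The gain of any theory on any sample lies in $(-1,1)$. (iv) If $P$ is the empirical distribution of the sample, then $g>0$ if and only if $D(P\,\|\,Q_{\mathcal A})<D(P\,\|\,U)$. For any distribution $P$, the theories with the highest expected gain under $P$ are those that minimize $D(P\,\|\,Q_{\mathcal A})$.
\end{remark}

\begin{proof}
(i) Let $b_1\neq b_2$ be the values of $1+(I-1)a$ at $u$ and $v$. The left side minus the right side is $\log_I[b_1^\alpha b_2^{1-\alpha}/(\alpha b_1+(1-\alpha)b_2)]$, which is negative by the weighted inequality between arithmetic and geometric means.
(ii) By \eqref{eq:g},
\begin{equation}
g(r,a)=m(r,a)+g(a,a),
\label{eq:split}
\end{equation}
and $g(a,a)<0$ by (i) with $u=(1,1)$, $v=(0,0)$, and $\alpha=a$.
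(iii) Trivial theories have gain zero. For any other theory, $r\in[0,1]$ and the logarithm in \eqref{eq:g} lies in $(0,1)$.
(iv) Both claims follow from \eqref{eq:gain} and the identity $\sum_xP(x)\log(I\,Q(x))=D(P\,\|\,U)-D(P\,\|\,Q)$.
\end{proof}

\subsubsection*{Other Codes for Area Theories}

Call a pair $(r,a)$ \textit{attainable} if it arises from some theory and some sample. Selten's axioms are stated on the whole unit square, but for a fixed $I$ only multiples of $1/I$ occur as areas. The pair $(\tfrac12,\tfrac12)$ is unattainable when $I$ is odd, and the areas $\tfrac14$ and $\tfrac34$ in Cueva's proof are unattainable unless $4$ divides $I$. The following remark shows that the violations persist on attainable pairs for every $I$, and that they do not depend on NML.

\begin{remark}
\label{rem:codes}
Assign to each $\mathcal A\subseteq\mathcal X$ a strictly positive distribution $R_{\mathcal A}$ on $\mathcal X$. Suppose there is a function $s$ with $G(R_{\mathcal A},x^n)=s(r,a)$ for all theories and samples. Then $s$ satisfies Axiom 5. If $s$ satisfies Axiom 4 or Axiom 6 on attainable pairs, then every $R_{\mathcal A}$ is uniform, so every theory has zero gain on every sample.
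\end{remark}

\begin{proof}
Under $\emptyset$, all one-observation samples yield the pair $(0,0)$ and hence the same gain. So $R_\emptyset$ is uniform. Likewise $R_{\mathcal X}$ is uniform, and $s(0,0)=s(1,1)=0$.

Put $d_k=s(k/I,k/I)$ for $k=0,\ldots,I$. On the sample that lists each outcome once, a theory with $k$ elements has $r=a=k/I$, so
\[
d_k=\log_I\Bigl(\prod_{x\in\mathcal X}I\,R_{\mathcal A}(x)\Bigr)^{1/I}
\qquad\text{whenever }|\mathcal A|=k.
\]
The numbers $I\,R_{\mathcal A}(x)$ have arithmetic mean one. Their geometric mean equals one only if they are all equal, so $d_k=0$ forces $R_{\mathcal A}$ to be uniform.\footnote{This is the uniform case of Gibbs' inequality, the standard fact behind the source coding bound; see \citet{Grunwald2007}.} It remains to show that every $d_k$ vanishes. Under Axiom 4, the increments $d_{k+1}-d_k$ are all positive, all negative, or all zero. They sum to $d_I-d_0=0$, so they are all zero and $d_k=d_0=0$. Under Axiom 6, $d_k=(k/I)d_I+(1-k/I)d_0=0$.
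\end{proof}

Since $Q_{\mathcal A}$ is not uniform when $\mathcal A$ is nontrivial, Remark~\ref{rem:codes} gives a second proof of both violations, one that never evaluates $g$. It also applies to codes proportional to $1$ on $\mathcal A$ and $1/C$ elsewhere, where $C>0$ may depend on $|\mathcal A|$. Both axioms fail as soon as $C\neq1$ for some nontrivial theory. For $I\geq3$, this includes the alternative $C=I-|\mathcal A|$ that Cueva considers.

\subsection{Completeness and Restrictiveness}

Fix a baseline model $\mathcal M^b$. All likelihoods may be conditional on fixed covariates, which are suppressed. For an observed sample $y^n$, let $\bar L(\mathcal M)=L(y^n,\mathcal M)/n$, with $\bar L(\mathcal M^b)$ finite, and let $\widehat H$ be an estimate of entropy per observation that is common to all candidates. Let $\mathcal S$ be an eligible set of outcome profiles whose size $|\mathcal S|$, meaning its cardinality or volume, is positive and finite. Cueva's analogues of completeness and restrictiveness are
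\[
\mathcal C(\mathcal M)=\frac{\bar L(\mathcal M^b)-\bar L(\mathcal M)}{\bar L(\mathcal M^b)-\widehat H},
\qquad
F(\mathcal M,\mathcal S)=\frac{\mathbb E\bigl[\widehat P_{\mathcal M}(S)\bigr]}{\mathbb E\bigl[\widehat P_{\mathcal M^b}(S)\bigr]},
\]
where $S$ is uniform on $\mathcal S$. The next statement combines his Remarks 1--3, and the proof is his.

\begin{remark}
\label{rem:mdl}
(i) If $\bar L(\mathcal M^b)>\widehat H$, MDL selects exactly the candidates that maximize $\mathcal C$. (ii) $\log F(\mathcal M,\mathcal S)=\COMP(\mathcal M,\mathcal S)-\COMP(\mathcal M^b,\mathcal S)$. (iii) With $\mathcal S$ as the sample space and $x\in\mathcal S$ observed, MDL selects exactly the candidates that minimize $-\log\widehat P_{\mathcal M}(x)+\log F(\mathcal M,\mathcal S)$. The same holds with $\mathcal S^n$ in place of $\mathcal S$.
\end{remark}

\begin{proof}
(i) We have $\bar L(\mathcal M)=\bar L(\mathcal M^b)-(\bar L(\mathcal M^b)-\widehat H)\,\mathcal C(\mathcal M)$, which is strictly decreasing in $\mathcal C(\mathcal M)$.
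(ii) For any model, $\mathbb E[\widehat P_{\mathcal M}(S)]=e^{\COMP(\mathcal M,\mathcal S)}/|\mathcal S|$, and $|\mathcal S|$ cancels in the ratio.
(iii) By (ii) and \eqref{eq:nml}, the objective equals $L(x,\mathcal M)-\COMP(\mathcal M^b,\mathcal S)$, and the last term does not depend on $\mathcal M$. The argument applies to any eligible set, including $\mathcal S^n$.
\end{proof}

\section{Application: Social Preferences}
\label{sec:application}

The diagonal also accounts for one of Cueva's empirical findings. In his analysis of the sequential Prisoner's Dilemma data of \citet{Miettinen2020}, there are eight strategies and 96 subjects. The best area theory, Homo Moralis, allows three strategies and is correct for 53 subjects. Its predictive success is positive, yet its compression gain is negative. Equation~\eqref{eq:split} separates the two:
\[
g(\tfrac{53}{96},\tfrac38)=m(\tfrac{53}{96},\tfrac38)+g(\tfrac38,\tfrac38)\approx0.177-0.244=-0.067.
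\]
The second term is the loss that any theory of this size incurs on data spread evenly over the outcomes. Overcoming it requires a hit rate above $\log_8(29/8)\approx0.619$, or at least 60 of the 96 subjects.

\section{Discussion}
\label{sec:discussion}

This paper makes two points about compression gain. First, its conflict with Selten's axioms can be read from three values on the diagonal. The measure is zero at the two ends and negative in the middle, and neither linearity axiom allows this.

Second, the conflict is not specific to Cueva's construction. On evenly spread data, the linearity axioms require every theory to tie with the trivial ones, whereas every nonuniform code does strictly worse than the uniform code. Remark~\ref{rem:codes} is limited to codes that treat observations one at a time and whose gain depends only on hit rate and area. Within that class, a measure that registers any compression must give up both axioms.

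\begin{thebibliography}{99}

\bibitem[Beatty and Crawford(2011)]{Beatty2011}
Beatty, T. K. M. and Crawford, I. A. (2011). How demanding is the revealed preference approach to demand? \textit{American Economic Review}, 101(6):2782--2795.

\bibitem[Cueva(2026)]{Cueva2026}
Cueva, C. (2026). Theory as data compression. arXiv:2608.25009, with Online Appendix.

\bibitem[Einsiedler(2026)]{Einsiedler2026}
Einsiedler, J. (2026). Comparing the empirical content of economic theories. arXiv:2611.02565.

\bibitem[Ellis and Neff(2026)]{Ellis2026}
Ellis, K. and Neff, S. (2026). Model complexity and restrictiveness. arXiv:2610.00784.

\bibitem[Fudenberg et~al.(2026)]{Fudenberg2026}
Fudenberg, D., Gao, W., and Liang, A. (2026). How flexible is that functional form? Quantifying the restrictiveness of theories. Preprint version: arXiv:2007.09213.

\bibitem[Fudenberg et~al.(2022)]{Fudenberg2022}
Fudenberg, D., Kleinberg, J., Liang, A., and Mullainathan, S. (2022). Measuring the completeness of economic models. \textit{Journal of Political Economy}, 130(4):956--990.

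\bibitem[Gr\"unwald(2007)]{Grunwald2007}
Gr\"unwald, P. D. (2007). \textit{The Minimum Description Length Principle}. MIT Press.

\bibitem[Miettinen et~al.(2020)]{Miettinen2020}
Miettinen, T., Kosfeld, M., Fehr, E., and Weibull, J. (2020). Revealed preferences in a sequential prisoners' dilemma: A horse-race between six utility functions. \textit{Journal of Economic Behavior \& Organization}, 173:1--25.

\bibitem[Rissanen(1978)]{Rissanen1978}
Rissanen, J. (1978). Modeling by shortest data description. \textit{Automatica}, 14(5):465--471.

\bibitem[Selten(1991)]{Selten1991}
Selten, R. (1991). Properties of a measure of predictive success. \textit{Mathematical Social Sciences}, 21(2):153--167.

\bibitem[Selten and Krischker(1983)]{Selten1983}
Selten, R. and Krischker, W. (1983). Comparison of two theories for characteristic function experiments. In Tietz, R., editor, \textit{Aspiration Levels in Bargaining and Economic Decision Making}. Springer.

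\bibitem[Shtarkov(1987)]{Shtarkov1987}
Shtarkov, Y. M. (1987). Universal sequential coding of single messages. \textit{Problems of Information Transmission}, 23(3):175--186.

\end{thebibliography}

\end{document}
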